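\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cKb}{\overline{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\xb}{\mathbf{x}}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Two-parameter families of realizations]
      {On shape operators with a \\ two-parameter family of realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
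A nondegenerate operator on the tangent bundle of a surface is the shape
operator of at most a three-parameter family of noncongruent immersions
into Euclidean $3$-space. The operators that attain this bound were
classified in work of Finikoff and Gambier, Ferapontov, and Bryant.
The corresponding problem for two-parameter families was left open by
both Bryant and Ferapontov.

That problem is solved here, locally and away from a closed nowhere dense
set. Besides Bryant's Types~I and~II, there are exactly four types.
One is given by Weierstra{\ss} $\sigma$-functions and depends on a plane
cubic with a marked point, two are limits of it, and the last is isolated.

The third fundamental forms of all realizations are found explicitly.
For the elliptic type, the Gau{\ss} maps and some two-parameter families
of surfaces are also written in closed form.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
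\tableofcontents

\section{Introduction}

\subsection{Realizations of an operator}
Let $D$ be a simply connected surface and let $S:TD\to TD$ be a smooth
endomorphism with distinct real eigenvalues $A$ and~$B$. A
\emph{realization} of~$S$ is an immersion of~$D$ into Euclidean $3$-space,
together with a unit normal, whose shape operator is~$S$. The set of
congruence classes of realizations is denoted~$\cX(S)$. For most operators
it is empty. This article concerns the operators for which it is large.

Near any point there are \emph{principal coordinates} $(x,y)$, in which
$S=A\,\partial_x\otimes\d x+B\,\partial_y\otimes\d y$. The operator is
\emph{nondegenerate} if $A_y$ and~$B_x$ vanish nowhere. If one of them
vanishes identically, one is led to the molding surfaces, whose deformations
involve an arbitrary function~\cite{FG,Ca}. From now on $S$ is assumed to be
nondegenerate and invertible. (Nondegeneracy already implies invertibility
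on a dense open set.) Put $U=1/A$ and $V=1/B$.

\subsection{Three parameters}\label{ssec: three}
Finikoff and Gambier~\cite{FG} found that $\cX(S)$ has dimension at most~$3$
and gave examples of equality. Ferapontov completed their list
(see~\cite{Fe2}). Bryant~\cite{Br} derived it anew and integrated the
resulting equations, using the coframing $\theta=(\theta_1,\theta_2)$ and
the functions $K_1,K_2$ defined by
\begin{equation}\label{eq: theta}
\theta_1=\frac{V_x\,\d x}{V-U},\quad \theta_2=\frac{U_y\,\d y}{U-V},\quad
\d\theta_1=K_1\,\theta_1\wedge\theta_2,\quad
\d\theta_2=K_2\,\theta_2\wedge\theta_1 .
\end{equation}

The following facts from~\cite[\S2.5 and Theorem~2]{Br} will be used.
The Gau{\ss} and Codazzi equations amount to an inhomogeneous linear total
differential system for three functions, with coefficients that depend
only on~$\theta$. Hence a solution on a connected set is determined by its
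value at one point, and $\cX(S)$ is a convex subset of an affine space of
dimension at most~$3$. If the system has a $3$-dimensional space of
solutions, then $S$ is locally of \emph{Type~I}, in which case $K_1$ or~$K_2$
is identically~$1$, or of \emph{Type~II}, in which case $K_1$ and~$K_2$ are
identically~$-2$.

\subsection{One parameter and two}
The coframings with $\dim\cX(S)\ge1$ depend on four arbitrary functions of
one variable, as follows from Cartan's analysis~\cite{Ca}, and
Ferapontov~\cite{Fe1} showed that they are governed by an integrable system
with a Lax pair.

The case $\dim\cX(S)=2$ lies between these extremes. In his remark on the
non-Frobenius cases, Bryant~\cite[\S2.5]{Br} expresses it as a fourth order
system for~$\theta$, reports a partial analysis, and postpones the solution.
Ferapontov's survey~\cite{Fe2} records a single example, which goes back
to~\cite{FG}, and ends by posing the classification as an open problem.
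No later solution seems to have appeared.

\subsection{New results}\label{ssec: new}
To a meromorphic function $h(u,v)$ on~$\bbC^2$, attach the $1$-forms
\begin{equation}\label{eq: model}
\theta^h_1=-\tfrac12\,\partial_u\log h(v,u)\;\d u,\qquad
\theta^h_2=-\tfrac12\,\partial_v\log h(u,v)\;\d v .
\end{equation}
Let $\sigma(z)=\sigma(z;g_2,g_3)$ be the Weierstra{\ss} function. It is
entire in all three arguments. When ${g_2}^3=27{g_3}^2$, it is either~$z$
or, after a change of scale, $e^{-z^2/6}\sinh z$.

\begin{definition}[Four further types]
The operator $S$ is of \emph{Type} III, IV, V, or~VI if $\theta$ is the
pullback of~$\theta^h$ by a smooth map $(u,v)$ into the part of~$\bbC^2$
where $\theta^h$ is a holomorphic coframing, with $h$ given, respectively, by
\begin{gather*}
\text{III:}\quad
h=\frac{\sigma(u-v)\;\sigma\bigl(\frac{3u+v}2-a\bigr)^2}
       {\sigma\bigl(\frac{u+v}2\bigr)^2\,\sigma(u-a)^2\,\sigma(v-a)}
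\qquad\text{for some }(g_2,g_3,a)\in\bbC^3,\\[4pt]
\text{IV:}\quad h=\frac{\sinh(u-v)}{\sinh^2\frac{u+v}2},\qquad
\text{V:}\quad h=\frac{u-v}{(u+v)^2},\qquad
\text{VI:}\quad h=\frac{(u-v)^3}{(u+v)^2}.
\end{gather*}
\end{definition}

The main result (see Theorem~\ref{thm: main}) is that, \emph{if
$\dim\cX(S)\ge2$, then near each point of a dense open set $S$ is of one of
the Types \textup{I--VI}, and that Types \textup{III--VI} have exactly a
two-parameter family of local realizations near a general point.} Thus the
known classification is extended from $\dim\cX(S)=3$ to $\dim\cX(S)\ge2$.
One consequence is that the coframings with exactly two parameters involve
no arbitrary functions, and at most two constants.

Type~V is Example~6 of~\cite{Fe2}. The other three types appear in neither
\cite{Br} nor~\cite{Fe2}. (The account of~\cite{FG} given here relies on
these two sources.) For Type~III, the Gau{\ss} images of the principal nets
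are elliptic analogues of the sphero-conical nets
(see~\S\ref{sssec: elliptic}), and there are explicit surfaces analogous to
the quadrics (see Example~\ref{ex: surfaces}).

The functions $u$ and~$v$ may be complex-valued, so that one formula covers
several real forms. Each type has real forms, but no list of them is given.
Nothing is asserted about the exceptional nowhere dense set.

\subsection{The method}
The fourth order system for~$\theta$ is not prolonged. Instead, two first
integrals reduce the problem to an Euler equation with one algebraic
constraint. A linear hyperbolic system cannot have solutions with poles or
branching along a noncharacteristic curve on which its coefficients are
regular. This forces all the functions involved to be algebraic, and their
behavior along the singular line of the Euler equation then leaves four
possibilities.

The linear equation that serves as the starting point is taken
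from~\cite{Fe1,Fe2}. The use of residues in~\S\ref{sssec: elliptic} is
modeled on Krichever's construction of orthogonal coordinates~\cite{Kr},
which Berdinsky and Rybnikov~\cite{BR} adapted to spheres.

\section{The Differential and Algebraic Analysis}\label{sec: analysis}

\subsection{The linear equation}
Choose nonvanishing functions $H_1,H_2$ with
$\theta_1=-(\log H_2)_x\,\d x$ and $\theta_2=-(\log H_1)_y\,\d y$, and define
$p$ and~$q$ by
\begin{equation}\label{eq: H}
(H_2)_x=p\,H_1,\qquad\qquad (H_1)_y=q\,H_2 .
\end{equation}
By nondegeneracy, $p$ and~$q$ do not vanish. The Codazzi equations say that
the third fundamental form of a realization has the form
\begin{equation}\label{eq: metric}
\frac{{H_1}^2}{\lambda(x)}\,\d x^2+\frac{{H_2}^2}{\mu(y)}\,\d y^2 .
\end{equation}
Such a metric has constant curvature~$\kappa$ if and only if
\begin{equation}\label{eq: gauss}
\lambda\,p_x+\tfrac12\lambda'p+\mu\,q_y+\tfrac12\mu'q+\kappa\,H_1H_2=0 .
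\end{equation}
By Bonnet's theorem, $\cX(S)$ corresponds to the solutions for which
$\kappa=1$ and \eqref{eq: metric} is positive definite.

A \emph{change of gauge} multiplies $H_1,H_2,p,q,\lambda,\mu$ by
$c_1,\ c_2,\ c_2/c_1,\ c_1/c_2,\ {c_1}^2,\ {c_2}^2$, where $c_1(x)$ and
$c_2(y)$ are nonvanishing and may be complex. When $x$ and~$y$ are
reparametrized, $H_1\,\d x$, $H_2\,\d y$, $q\,\d x$ and $p\,\d y$ are
invariant.

Let $W$ be the complex vector space of solutions
$\bigl(\lambda(x),\mu(y),\kappa\bigr)$ of~\eqref{eq: gauss} with $\kappa$
constant. In a real gauge it has a real basis. Call a solution \emph{flat}
if $\kappa=0$. By~\S\ref{ssec: three}, if some solution is not flat, then
restriction to smaller open sets is injective and $\dim W\le4$, with
equality only for Types~I and~II. The case to be studied is therefore:
\begin{itemize}
\item[(H)] \emph{On every small connected open set, $\dim W=3$ and some
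solution is not flat.}
\end{itemize}
Hypothesis~(H) is assumed throughout this section. The domain will be
replaced by a nonempty open subset whenever convenient.

\subsection{Two excluded configurations}

\begin{lemma}\label{lem: three flat}
There is no choice of gauge and of (possibly complex-valued) principal
coordinates in which $p=q=c/(x-y)$ with $c$ constant.
\end{lemma}

\begin{proof}
Otherwise $(1,1)$, $(x,y)$ and $(x^2,y^2)$ would be flat solutions, so that
$\dim W=4$.
\end{proof}

\begin{lemma}\label{lem: circles}
Neither $(H_2/p)_y$ nor $(H_1/q)_x$ vanishes on an open set.
\end{lemma}

\begin{proof}
Suppose $(H_2/p)_y=0$. Choose a real gauge with $p=H_2$ and write $H_2=1/r$.
Then $H_1=-r_x/r$ and $q=-r(\log r)_{xy}$, so that
\[
q/r=-(r_y/r)_x,\qquad 2q_y/r=\bigl({r_y}^2/r^2-2r_{yy}/r\bigr)_x .
\]
For a flat solution, multiply~\eqref{eq: gauss} by $2/r$ and integrate
in~$x$. The result is
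$\lambda+\mu({r_y}^2-2rr_{yy})-\mu'rr_y=k(y)\,r^2$ for some function~$k$.
Its $y$-derivative gives
\[
2\mu\,r_{yyy}+3\mu'\,r_{yy}+(\mu''+2k)\,r_y+k'\,r=0 .
\]
A nonzero flat solution cannot have $\mu=0$, since then $r$ would be a
function of~$x$ times a function of~$y$, and $q$ would vanish. Thus two
independent flat solutions have independent~$\mu$. Eliminating $r_{yyy}$
between their equations gives a second order linear equation for~$r$ with
coefficients depending only on~$y$. Since $q\neq0$, it follows that
$r=\chi_1(x)\chi_2(y)(x-y)$ in suitable principal coordinates. Then
$p=1/r$ and $q=-r/(x-y)^2$, and a change of gauge gives $p=q=i/(x-y)$.
This contradicts Lemma~\ref{lem: three flat}. The other case is symmetric.
\end{proof}

\subsection{Algebraic tools}

\subsubsection{Passing to a field}
Take finitely many smooth functions, including the coordinates, $H_1$, $H_2$,
and the components of a basis of~$W$. For each open set, the differential
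polynomials in these functions that vanish on it form a radical differential
ideal. By the Ritt--Raudenbush theorem~\cite{Ko}, such ideals satisfy the
ascending chain condition. So, after shrinking the domain, one may assume
that a differential polynomial that vanishes on a nonempty open subset
vanishes everywhere. The functions and their derivatives then generate an
integral domain. Its fraction field has only $\bbC$ as constants, because a
quotient with zero derivatives is constant on some open set.

Let $\cF$ be an algebraic closure of this field. Any finitely many elements
of~$\cF$ are represented by smooth functions on a smaller open set, with the
same relations. Put
\[
\cA=\ker\partial_y,\qquad \cB=\ker\partial_x,\qquad \cR=\cA\otimes_\bbC\cB .
\]
The fields $\cA$ and~$\cB$ are algebraically closed, and $\cA\cap\cB=\bbC$.

\emph{No nonzero proper ideal of~$\cR$ is stable under $\partial_y$, or
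under~$\partial_x$.} Indeed, take in such an ideal a nonzero element
$\sum_1^n a_i\otimes b_i$ with $n$ minimal and $b_1=1$. Its $y$-derivative is
shorter, hence zero. So the $b_i$ are constants and the element is a unit.
In particular, $\cR$ embeds in~$\cF$. Let $\cK$ be its fraction field and
$\cKb\subset\cF$ the algebraic closure of~$\cK$.

\subsubsection{Places}
Finitely generated subfields of $\cA$ and~$\cB$ are the function fields of
smooth varieties $Z_1$ and~$Z_2$. Call an irreducible hypersurface in
$Z_1\times Z_2$ \emph{oblique} if it dominates both factors. Enlarging the
subfields pulls it back, by generic smoothness, to oblique hypersurfaces of
multiplicity one. The order of vanishing along it therefore extends to
valuations $\nu$ of~$\cKb$ that are trivial on $\cA$ and~$\cB$ and satisfy
$\nu(\cK^*)=\bbZ$. These valuations will be called \emph{places}. At a given
place, $z\equiv z'$ means $\nu(z-z')>0$.

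Fix a place and a uniformizer $\pi\in\cK$. The valuation ring in~$\cK$ is the
localization of~$\cR$ at a prime ideal, so both derivations preserve it.
Neither preserves the prime ideal, so $\pi_x$ and~$\pi_y$ are units.
Each $z\in\cKb$ has a Puiseux expansion in~$\pi$, and hence
\begin{equation}\label{eq: orders}
\nu(z_x)=\nu(z_y)=\nu(z)-1\ \text{ if }\nu(z)\ne0,\qquad
\nu(z_x),\,\nu(z_y)>-1\ \text{ if }\nu(z)=0 .
\end{equation}
Call an exponent \emph{bad} if it is negative or not an integer, and call $z$
\emph{regular} if its expansion contains no bad exponent.

\begin{lemma}\label{lem: regular}
\textup{(i)} Let $z_1,z_2\in\cKb$. If $(z_1)_y$ and $(z_2)_x$ are linear
combinations of $z_1$ and~$z_2$ with coefficients that are regular at a
place, then $z_1$ and~$z_2$ are regular there.

\textup{(ii)} An element of~$\cKb$ that is regular at every place lies
in~$\cR$.
\end{lemma}

\begin{proof}
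(i) Let $\beta$ be the least bad exponent in $z_1$ or~$z_2$. One of the two
derivatives contains the bad exponent $\beta-1$, and the linear
combinations do not.

(ii) The element is an algebraic function on some $Z_1\times Z_2$, with no
oblique branch or polar divisor. After shrinking $Z_1$ and~$Z_2$ to affine
open subsets, it has no branch or polar divisor at all. By purity of the
branch locus~\cite[Exp.~X]{SGA}, it is a regular function on a finite
unramified cover. Since $\pi_1(Z_1\times Z_2)=\pi_1(Z_1)\times\pi_1(Z_2)$,
this cover is dominated by a product $Z_1'\times Z_2'$ of finite unramified
covers. The function fields of $Z_1'$ and~$Z_2'$ embed in $\cA$ and~$\cB$, and
a regular function on $Z_1'\times Z_2'$ is a finite sum of products.
\end{proof}

\subsubsection{A criterion for algebraicity}
Equations~\eqref{eq: H} imply
\begin{equation}\label{eq: laplace}
(H_2)_{xy}=(p_y/p)\,(H_2)_x+pq\,H_2 .
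\end{equation}

\begin{lemma}\label{lem: fuchs}
Let $\lambda\in\cA$ and suppose that ${H_2}^2/p^2=\ell-\lambda$, where
$p,q\in\cK$ and $p$, $q$, $\ell$ are algebraic over~$\cB(x)$. Then $\lambda$
is algebraic over~$\bbC(x)$. Moreover, as a Puiseux series over~$\cB$, the
product $pq$ is $O\bigl(1/(x-e)\bigr)$ at each $e\in\bbC$ and is $O(1/x)$
at $x=\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: circles}, $\ell_y\ne0$. If $\lambda$ were transcendental
over~$\bbC(x)$, the equation $\lambda=\ell$ would define an oblique
hypersurface, along which all nonzero elements algebraic over~$\cB(x)$ are
units. At a corresponding place, $p$, $q$ and $\ell_y$ are units, so
$\nu(\ell-\lambda)=1$ by~\eqref{eq: orders}. Then $\nu(H_2)=\frac12$,
contrary to Lemma~\ref{lem: regular}(i) applied to~\eqref{eq: H}.

Thus $H_2$ is algebraic over~$\cB(x)$. Expand~\eqref{eq: laplace} in powers
of $x-e$ or of~$1/x$. Since $\partial_y$ acts only on the coefficients,
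comparison of leading terms gives the bounds on~$pq$.
\end{proof}

\subsection{A normal form}

\subsubsection{The flat solutions}
Let $(\lambda_1,\mu_1)$ and $(\lambda_2,\mu_2)$ be a real basis of the flat
solutions, and let $(\lambda,\mu,1)$ complete it to a basis of~$W$.

Suppose first that $\lambda_1,\lambda_2$ are linearly dependent on an open
set, say $\lambda_1=0$. Then $\lambda_2\ne0$, since otherwise $\mu_1q^2$ and
$\mu_2q^2$ would both be independent of~$y$, making the two solutions
proportional. Choose the gauge so that $\mu_1=\lambda_2=1$. Then $q_y=0$ and
$p_x=-\frac12\mu_2'q$. Reparametrize $x$ to make $q$ constant, and pass
to~$\cF$. Now $p\in\cB[x]$, and \eqref{eq: gauss} gives
$({H_2}^2+\lambda p^2)_x=-\mu'qp$. Hence ${H_2}^2+\lambda p^2\in\cB[x]$, and
Lemma~\ref{lem: fuchs} applies. But the nonzero polynomial $pq$ is not
$O(1/x)$. This case is therefore impossible, and so is the symmetric one.

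Consequently, $\lambda_2/\lambda_1$ and $\mu_2/\mu_1$ can be used as
coordinates. After a change of gauge, the flat solutions are $(1,1)$ and
$(x,y)$. With $s=x-y$, their equations become
\begin{equation}\label{eq: euler}
2s\,p_x=-(p+q),\qquad\qquad 2s\,q_y=p+q .
\end{equation}
In terms of $P=sp$ and $Q=sq$, these read
\begin{equation}\label{eq: PQ}
2s\,P_x=P-Q=2s\,Q_y .
\end{equation}
From here on, the computations take place in~$\cF$.

\begin{remark}[The remaining freedom]\label{rem: freedom}
One may add the same linear function to $\lambda$ and~$\mu$, and one may
multiply both by a constant (rescaling the~$H_i$). One may also apply the
same complex M\"obius transformation, with denominator $cx+d$, to $x$
and~$y$. This divides $\lambda$ by $cx+d$ and multiplies $P$ and~$1/Q$ by
$\sqrt{(cy+d)/(cx+d)}$.

Regard $(x,\lambda)$ and $(y,\mu)$ as tracing curves $\Lambda_1$ and
$\Lambda_2$ in one plane. The changes just listed are then the projective
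transformations that fix the point at infinity on the vertical axis, which
will be called the \emph{marked point}.
\end{remark}

\subsubsection{Two first integrals}
Put $\xi=\mu-\lambda+s\lambda'$ and $\eta=\mu-\lambda+s\mu'$, so that
\begin{equation}\label{eq: xi eta}
\xi_x=s\lambda'',\qquad \eta_y=s\mu'',\qquad s\,\xi_y=s\,\eta_x=\eta-\xi .
\end{equation}
By~\eqref{eq: euler}, the equation for $(\lambda,\mu,1)$ is
\begin{equation}\label{eq: product}
2s\,H_1H_2=-(\xi p+\eta q).
\end{equation}
If one of $\xi,\eta$ were zero, both would be, by~\eqref{eq: xi eta}. Hence
neither is. Now
\[
({H_1}^2+\xi q^2)_y
=\frac qs\bigl(-\xi p-\eta q+(\eta-\xi)q+\xi(p+q)\bigr)=0,
\]
and in the same way $({H_2}^2-\eta p^2)_x=0$. Thus there are $f\in\cA$ and
$g\in\cB$ with
\begin{equation}\label{eq: integrals}
{H_1}^2=f-\xi q^2,\qquad\qquad {H_2}^2=g+\eta p^2 .
\end{equation}
Squaring~\eqref{eq: product} now gives the algebraic constraint
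\begin{equation}\label{eq: constraint}
4\,(s^2f-\xi Q^2)(s^2g+\eta P^2)=(\xi P+\eta Q)^2 .
\end{equation}
All of these equations are preserved by the \emph{symmetry} that exchanges
$(x,\lambda,f,p,H_1,\xi)$ with $(y,\mu,g,q,H_2,-\eta)$.

\subsubsection{The zeros of $\xi$}\label{sssec: zeros}
Call a place \emph{diagonal} if $s\equiv0$, in which case $\nu(s)=1$.
Call it \emph{coincident} if, in addition, $\lambda\equiv\mu$. At a diagonal
place that is not coincident, $\xi\equiv\eta$ is a unit.

At a coincident place $\xi\equiv0$. Then $\lambda''\neq0$, since otherwise
$\xi$ would lie in~$\cB$ and so be zero. By~\eqref{eq: xi eta},
\begin{equation}\label{eq: coincident}
\xi=\tfrac12\lambda''s^2+O(s^3),\qquad
\eta=-\tfrac12\lambda''s^2+O(s^3),\qquad \lambda''\equiv\mu''.
\end{equation}
The two relations $x=y$ and $\lambda=\mu$ can hold on an oblique
hypersurface only if $\Lambda_1$ and~$\Lambda_2$ lie on one irreducible
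algebraic curve, since otherwise they impose two independent conditions.

Suppose that $\lambda''\ne0$. At a non-diagonal zero of~$\xi$, equations
\eqref{eq: orders} and~\eqref{eq: xi eta} show that
\begin{equation}\label{eq: simple zero}
\nu(\xi)=1,\qquad \nu(\xi_y)=\nu(\eta)=0 .
\end{equation}
The equation $\xi=0$ says that $(y,\mu)$ lies on the tangent line
to~$\Lambda_1$ at~$(x,\lambda)$. If $\mu$ is transcendental over~$\bbC(y)$,
it defines an oblique hypersurface on which no nonzero element of~$\cA[y]$
vanishes. If $\Lambda_2$ is algebraic, this line meets it in
$\deg\Lambda_2$ points, counted with multiplicity. None of them is constant
or at infinity, because $1$, $\lambda'$ and $\lambda-x\lambda'$ are linearly
independent over~$\bbC$. So each of them gives a place. The non-diagonal
ones are simple intersections, by~\eqref{eq: simple zero}, and a diagonal one
is the point of tangency, which counts twice.

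\subsection{Algebraic dependence of $p$ and $q$}
The aim of this subsection is the following statement.

\begin{proposition}\label{prop: algebraic}
The functions $p$ and $q$ lie in~$\cKb$.
\end{proposition}

Suppose not. By~\eqref{eq: euler}, both are then transcendental over~$\cKb$.
A contradiction will be derived in three steps.

\subsubsection{Expansion at a pole of $q$}
Put $N=\eta^2+4gs^2\xi$ and $k=\lambda''-4f$. If $N\ne0$, then there are
$p_0,r\in\cKb$ and $c\in\cA$ such that
\begin{subequations}\label{eq: pole}
\begin{align}
{p_0}^2&=-N/(4s^2\xi\eta),\label{eq: pa}\\
p_0\,r&=3/(2s)+ks\eta/(2\xi^2),\label{eq: pb}\\
6s\,p_0&=-r-2s\,r_y,\label{eq: pc}\\
r^2&=cs-9+3ks^2/\xi .\label{eq: pd}
\end{align}
\end{subequations}
To see this, put $\tau=1/q$ and write~\eqref{eq: constraint} as
\[
4s^2(f\tau^2-\xi)(g+\eta p^2)=(\eta+\xi p\tau)^2 .
\]
At $\tau=0$ this quadratic in~$p$ has two simple roots, given
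by~\eqref{eq: pa}. So $\cKb(\tau,p)$ embeds in $\cKb((\tau))$, with
$p=\sum_{n\ge0}p_n\tau^n$. The coefficients of $\tau$ and~$\tau^2$ give
\[
p_1=-\frac1{4s^2},\qquad
8s^2p_0p_2=\frac1{4s^2}-\frac{f\eta}{\xi^2}-\frac{\xi{p_0}^2}{\eta}.
\]
By~\eqref{eq: euler}, both derivations preserve $\cKb(\tau,p)$, and they act
on series by the chain rule. Substituting
$p_x=\sum(p_n)_x\tau^n+\tau_x\sum np_n\tau^{n-1}$ into $2sp_x=-p-1/\tau$ gives
\[
\tau_x=2s/\tau+r+O(\tau),\qquad\text{where}\quad
r=4s^2(p_0)_x+16s^3p_2+2sp_0 .
\]
Multiplying by~$p_0$ and using $s\eta_x=\eta-\xi$, one finds
\[
p_0r=\frac{2s^2}{\eta}\,(\eta{p_0}^2)_x+\frac1{2s}-\frac{2sf\eta}{\xi^2}.
\]
The $x$-derivative of $\eta{p_0}^2=-g-\eta^2/(4s^2\xi)$ is
$\eta/(2s^3)+\eta^2\lambda''/(4s\xi^2)$, and \eqref{eq: pb} follows.

Next, $2s\tau_y=-\tau-p\tau^2$. The terms of order zero in $(\tau_x)_y$ and
$(\tau_y)_x$ are $r_y+p_0$ and $-2p_0-r/(2s)$, respectively. Equating them
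gives~\eqref{eq: pc}. Finally,
\[
(r^2/s)_y=-6p_0r/s=-9/s^2-3k\eta/\xi^2=(-9/s+3ks/\xi)_y\,,
\]
which gives~\eqref{eq: pd}.

One consequence will be used twice. \emph{If $\lambda''\neq0$ and $\xi$ has a
non-diagonal zero, then $k=0$.} Indeed, $N$ is a unit there,
by~\eqref{eq: simple zero}. So $\nu({p_0}^2)=-1$ and $\nu(r^2)\ge-1$, and
hence $\nu(p_0r)\ge-1$. By~\eqref{eq: pb}, this forces $k=0$.

\subsubsection{When there is a coincident place}
Put $F=\lambda''+8f$ and $G=\mu''+8g$, and use~\eqref{eq: coincident}.
If $N=0$, then $G\equiv0$. If $N\ne0$, then
\[
4s^2{p_0}^2\equiv G/\lambda'',\qquad r^2\equiv-3F/\lambda'' ,
\]
while \eqref{eq: pc} and~\eqref{eq: orders} give $36s^2{p_0}^2\equiv r^2$.
So in either case $G(F+3G)\equiv0$. By symmetry, $F(G+3F)\equiv0$.
Hence $F\equiv G\equiv0$, that is, $f=-\lambda''/8$ and $g=-\mu''/8$.

Now $k=\frac32\lambda''\neq0$, so $\xi$ has only diagonal zeros.
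By~\S\ref{sssec: zeros}, the curve containing $\Lambda_1$ and~$\Lambda_2$ is a
conic. By Remark~\ref{rem: freedom}, one may take it to be $\lambda=x^2$ or
$\lambda^2=x$.

In the first case $\xi=-\eta=s^2$ and $f=g=-\frac14$, and
\eqref{eq: constraint} becomes $(4PQ+1)^2=0$.

In the second case, write $\lambda=X$ and $\mu=Y$, with $X^2=x$ and $Y^2=y$.
Then
\[
\xi=-\frac{(X-Y)^2}{2X},\quad \eta=\frac{(X-Y)^2}{2Y},\quad
f=\frac1{32X^3},\quad g=\frac1{32Y^3}.
\]
With $\hat P=-4iYP$ and $\hat Q=-4iXQ$, equation~\eqref{eq: constraint}
becomes
\[
\bigl((X+Y)^2-\hat P\hat Q\bigr)^2=(X-Y)^2(\hat P-\hat Q)^2 .
\]
This says that $(P\mp P^*)(Q\mp Q^*)=-\frac14$ for one choice of sign, where
$(P^*,Q^*)=\frac i4(X/Y-1,\,Y/X-1)$ is itself a solution of~\eqref{eq: PQ}.

In both cases, then, there is a solution $(\tilde P,\tilde Q)$
of~\eqref{eq: PQ} with $\tilde P\tilde Q=-\frac14$ and $\tilde P\notin\cKb$.
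The function $z=\tilde P/\tilde Q=-4\tilde P^2$ satisfies $sz_x=z-1$ and
$sz_y=-z(z-1)$. It follows that $y-s/(z-1)$ is a constant. Thus
$z\in\bbC(x,y)$, which is a contradiction.

\subsubsection{When there is no coincident place}
Now $\xi$ and~$N$ are units at the diagonal places. In particular, $N\neq0$.

Suppose that $\lambda''\ne0$. By~\S\ref{sssec: zeros}, $\xi$ has zeros, and
they are non-diagonal. So $k=0$, and \eqref{eq: pole} gives
\[
N\,(9-cs)=9\,\xi\eta .
\]
Hence $9-cs$ vanishes at every zero of~$\xi$. By~\S\ref{sssec: zeros} again,
$\Lambda_2$ is algebraic, and its intersections with the tangent line are
simple and all have $y=x-9/c$. There is only one such point on the tangent
line, so $\Lambda_2$ is a line. Take $\mu=0$. Then $\eta=-\lambda$ and
$\xi=s\lambda'-\lambda$. As $\xi$ and $9-cs$ are linear in~$y$ with the same
root, $9-cs=9\xi/\eta$. Thus $N=\eta^2$ and $g=0$. But then
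${H_2}^2/p^2=-\lambda$, contrary to Lemma~\ref{lem: circles}.

By symmetry, it remains to treat $\lambda''=\mu''=0$. By
Remark~\ref{rem: freedom}, take $\lambda=0$ and $\mu=1$. Then $\xi=\eta=1$,
and \eqref{eq: pole} gives
\[
(1+4gs^2)(9-cs-3ks^2)=(3+ks^2)^2 .
\]
The terms of first order at a diagonal place show that $c=0$. Therefore
$4g(9-3ks^2)=k(9+ks^2)$. If $k\ne0$, one of $x\pm\sqrt{3/k}$ is nonconstant,
so there is a place at which $ks^2\equiv3$. There the left side vanishes and
the right side does not. Hence $k=0$ and $g=0$, and
Lemma~\ref{lem: circles} is again contradicted.
Proposition~\ref{prop: algebraic} is proved. \qed

\subsection{The form of $p$ and $q$}

\begin{proposition}\label{prop: form}
The functions $\lambda,f$ are algebraic over~$\bbC(x)$, and $\mu,g$ are
algebraic over~$\bbC(y)$. After a general M\"obius transformation, there are
distinct points $e_1,\dots,e_n\in\bbC$ and nonzero constants $\gamma_j$ such
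that
\begin{equation}\label{eq: form}
P=i\sum_{j=1}^n\gamma_j\frac{\sqrt{x-e_j}}{\sqrt{y-e_j}},\qquad\qquad
Q=i\sum_{j=1}^n\gamma_j\frac{\sqrt{y-e_j}}{\sqrt{x-e_j}} .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: regular}(i), $P$ and~$Q$ are regular at non-diagonal
places. At a diagonal place, suppose that $\beta$ is the least bad exponent
of~$s$ in $P$ or~$Q$, with coefficients $P_0$ and~$Q_0$. Then \eqref{eq: PQ}
gives $2\beta P_0=P_0-Q_0=-2\beta Q_0$. Thus $Q_0=-P_0$ and $\beta=1$, which
is not bad. By Lemma~\ref{lem: regular}(ii), $P,Q\in\cR$.

Let $E_P\subset\cA$ and $E'_P\subset\cB$ be the smallest subspaces with
$P\in E_P\otimes E'_P$. They have the same finite dimension. Define $E_Q$
and~$E'_Q$ likewise. Only finitely many of the linearly independent
functions $\sqrt{x-e}$ lie in~$E_P$, and similarly for~$E'_Q$. So, by
Remark~\ref{rem: freedom}, a general M\"obius transformation arranges that
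$1\notin E_P$ and $1\notin E'_Q$. Write~\eqref{eq: PQ} as
\begin{equation}\label{eq: pencil}
P_x=Q_y,\qquad\qquad (2x\partial_x-1)P=(2y\partial_y-1)Q .
\end{equation}
The first equation gives injective maps $\partial_x:E_P\to E_Q$ and
$\partial_y:E'_Q\to E'_P$. By counting dimensions, both are bijective. The
second shows that $\partial_x^{-1}(x\partial_x-\frac12)$ is an endomorphism
of~$E_P$. A Jordan chain with eigenvalue~$e$ satisfies
$(x-e)z_l'-\frac12z_l=z_{l-1}'$, with $z_{-1}=0$. By induction, it lies in
$\sqrt{x-e}\;\bbC[(x-e)^{-1}]$. The same holds for~$E'_Q$. In particular, $P$
and~$Q$ are algebraic over~$\bbC(x,y)$.

By~\eqref{eq: integrals}, Lemma~\ref{lem: fuchs} now applies with
\begin{equation}\label{eq: ell}
\ell=\mu+s\mu'+g/p^2 .
\end{equation}
So $\lambda$ is algebraic. Then $H_2$, $H_1$ and $f$ are algebraic
over~$\cB(x)$, and since $f\in\cA$, it is algebraic over~$\bbC(x)$. If $P$
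had order $\frac12-l$ at $x=e$ with $l\ge1$, then $Q=P-2sP_x$ would have order
$-\frac12-l$. The product $pq$ would have order~$-2l$, which
Lemma~\ref{lem: fuchs} forbids. Hence $E_P$ is spanned by functions
$\sqrt{x-e}$. The symmetric statements hold for $\mu$, $g$ and~$E'_Q$.

Thus $P=\sum c_{ee'}\sqrt{x-e}/\sqrt{y-e'}$. The first equation
in~\eqref{eq: pencil} gives $Q=\sum c_{ee'}\sqrt{y-e'}/\sqrt{x-e}$, and the
second gives $(e-e')c_{ee'}=0$.
\end{proof}

The $\gamma_j$ will be called the \emph{weights}. Formula~\eqref{eq: form}
keeps its form under M\"obius transformations, provided that the quotient of
radicals is read as~$1$ when $e_j=\infty$.

\subsection{The weights}
All the functions are now algebraic, so their relations persist under
analytic continuation in $x$ and in~$y$ separately. Continue in~$y$ and then
let $y$ tend to a general point~$x$. The $j$-th quotient of radicals
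in~\eqref{eq: form} tends to a sign~$\epsilon_j$, and every sign
vector~$\epsilon$ occurs. Both $P$ and~$Q$ tend to $i\gamma(\epsilon)$, where
$\gamma(\epsilon)=\sum\epsilon_j\gamma_j$. Such a branch is a diagonal place,
and it is coincident when $\mu$ becomes the same function as~$\lambda$.

\begin{lemma}\label{lem: diagonal}
On a branch that is not coincident, $\gamma(\epsilon)\in\{0,\pm1\}$. On a
coincident branch with $\gamma(\epsilon)=0$, one has $fg=0$. On a coincident
branch with $\gamma(\epsilon)\neq0$, one has $2\gamma(\epsilon)\in\bbZ$,
\[
\nu(H_1)=\nu(H_2)=|\gamma(\epsilon)|,\qquad\text{and}\qquad
f\equiv g\equiv-\tfrac12\gamma(\epsilon)^2\lambda''.
\]
\end{lemma}

\begin{proof}
Write $\gamma$ for~$\gamma(\epsilon)$. In the first case,
\eqref{eq: constraint} reduces to $\gamma^4=\gamma^2$. On a coincident branch,
\eqref{eq: product}, \eqref{eq: integrals} and~\eqref{eq: coincident} give
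\[
{H_1}^2\equiv f+\tfrac12\gamma^2\lambda'',\qquad
{H_2}^2\equiv g+\tfrac12\gamma^2\lambda'',\qquad H_1H_2\equiv0 .
\]
This settles the case $\gamma=0$. If $\gamma\neq0$, let $\beta$ be the least
exponent of~$s$ in $H_1$ or~$H_2$, with coefficients $h_1$ and~$h_2$.
By~\eqref{eq: H}, $\beta h_2=i\gamma h_1$ and $-\beta h_1=i\gamma h_2$. So
$h_1h_2\ne0$ and $\beta^2=\gamma^2$. Moreover $\beta>0$ because
$H_1H_2\equiv0$, and $2\beta\in\bbZ$ because ${H_1}^2\in\cK$.
\end{proof}

Two configurations of weights are ruled out by
Lemma~\ref{lem: three flat}. If $n=1$, put $e_1=\infty$; then $p=q=c/s$. If
$n=2$ and $\gamma_1=\pm\gamma_2$, put $e_1=0$ and $e_2=\infty$. For suitable
square roots $X,Y$ of $x,y$, one then has $P=c(1+X/Y)$ and $Q=c(1+Y/X)$, so
that $p\,\d y=2c\,\d Y/(X-Y)$ and $q\,\d x=2c\,\d X/(X-Y)$.

If every $\gamma(\epsilon)$ were $0$ or~$\pm1$, then $\gamma_j\in\frac12\bbZ$
and $\sum|\gamma_j|\le1$, and one of these two configurations would occur.
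So some branch has $\gamma(\epsilon)\notin\{0,\pm1\}$, and it is coincident.
Take it as the \emph{base branch}. Absorb its signs into the weights, and
change the sign of~$H_2$ if necessary, so that on it all $\epsilon_j=1$ and
$\gamma=\sum\gamma_j$ is positive. Then $\gamma\in\frac12\bbZ$,
$\gamma\ne1$, and
\begin{equation}\label{eq: fg}
f=-\tfrac12\gamma^2\lambda''\neq0,\qquad\qquad g=-\tfrac12\gamma^2\mu''\neq0 .
\end{equation}
By Lemma~\ref{lem: diagonal}, a branch is now coincident if and only if
$\gamma(\epsilon)=\pm\gamma$. It follows that $\lambda$ is a rational
function of $x$ and the $\sqrt{x-e_j}$, and that it is fixed by exactly those
sign changes for which $\gamma(\epsilon)=\pm\gamma$. Also
\begin{equation}\label{eq: values}
\gamma(\epsilon)\in\{0,\pm1,\pm\gamma\}\quad\text{for all }\epsilon,
\end{equation}
and hence $\gamma_j\in\frac14\bbZ$.

\begin{proposition}\label{prop: weights}
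Up to order, one of the following holds.
\begin{enumerate}
\item[(A)] $\gamma=\frac32$, the weights are $(\frac54,\frac14)$, and
$\lambda''$ is a constant multiple of $(x-e_1)^{-5/2}(x-e_2)^{-1/2}$.
\item[(B)] $\gamma=\frac12$, the weights are
$(\frac14,\frac14,\frac14,-\frac14)$, $(\frac12,\frac14,-\frac14)$ or
$(\frac34,-\frac14)$, and $\bbC(x,\lambda)$ is the quadratic extension
of~$\bbC(x)$ generated by $\prod(x-e_j)^{2\gamma_j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\gamma\ge\frac32$. By~\eqref{eq: values}, $\gamma$ is the
largest of the $\gamma(\epsilon)$, so all weights are positive. On the base
branch, with $y=x-s$,
\[
\xi=\tfrac12\lambda''s^2-\tfrac16\lambda'''s^3+O(s^4),\qquad
Q=i\Bigl(\gamma-\frac s2\sum\frac{\gamma_j}{x-e_j}\Bigr)+O(s^2).
\]
Since ${H_1}^2=f-\xi Q^2/s^2$ vanishes to order $2\gamma\ge3$, its coefficient
of~$s$ is zero. This says that $\lambda''$ is a multiple of
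$\prod(x-e_j)^{-m_j}$, where $m_j=3\gamma_j/\gamma$. The $m_j$ are positive,
at least two in number, and have sum~$3$. They lie in~$\frac12\bbZ$, since
$\lambda''$ is rational in $x$ and the radicals. None is $1$ or~$2$, since
$\lambda$ has no logarithm. The case $(\frac32,\frac32)$ has been ruled out,
so some $m_j=\frac12$. Changing the sign of that weight gives the value
$\frac23\gamma$, so $\gamma=\frac32$ by~\eqref{eq: values}. If two of the
$m_j$ were~$\frac12$, changing both signs would give the forbidden
value~$\frac12$. This leaves~(A).

Suppose that $\gamma=\frac12$. Then $\sum|\gamma_j|$ is $\frac12$ or~$1$. The
first possibility gives only the two configurations ruled out above. In the
second, there is one negative weight, equal to~$-\frac14$, and the positive
weights have sum~$\frac34$. This gives the list in~(B). Changing the sign
of~$\epsilon_j$ changes $2\gamma(\epsilon)$ by~$\pm4\gamma_j$. So
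$\gamma(\epsilon)=\pm\frac12$ exactly when
$\prod{\epsilon_j}^{4\gamma_j}=1$, which identifies $\bbC(x,\lambda)$.
\end{proof}

\section{Integrating the Reduced Equations}

It remains to determine $\lambda$, and hence~$\theta$, in cases (A) and~(B).
The four models are treated first, because they are used in the argument.

\subsection{The models}
For the coframing~\eqref{eq: model}, one can take ${H_1}^2=h(u,v)$ and
${H_2}^2=h(v,u)$ in the coordinates~$(u,v)$.

\subsubsection{Type III}\label{sssec: elliptic}
Assume for the moment that $\sigma$ belongs to a lattice of rank two. Put
$m=\frac12(u+v)$. Choose $a_1,a_2,a_3$ with $a_1+a_2+a_3=a$, such that
$a,a_1,a_2,a_3$ are distinct modulo the lattice, and set
\begin{gather*}
\vartheta(z)=\prod_{i=1}^3\sigma(z-a_i),\qquad
\Omega=\frac{\vartheta(a)\,\d z}{\sigma(z-a)\,\vartheta(z)},\qquad
r_i=-\frac{\vartheta(a)}{\sigma(a_i-a)\,\vartheta'(a_i)},\\
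\psi_a(z)=\frac{\sigma(z-a+m)}{\sigma(m)}
\sqrt{\frac{\sigma(z-u)\,\sigma(z-v)}{\sigma(a-u)\,\sigma(a-v)}} .
\end{gather*}
Define $\nb=(n_1,n_2,n_3)$ by
\begin{equation}\label{eq: gauss map}
n_i=\sqrt{r_i}\;\psi_a(a_i).
\end{equation}

The zeros of ${\psi_a}^2\Omega$ have sum~$2a$, and so do its poles. It is
therefore an elliptic differential in~$z$. Its residues are $1$ at~$a$ and
$-{n_i}^2$ at~$a_i$, so $\nb\cdot\nb=1$. Next, with $\zeta=\sigma'/\sigma$,
\begin{equation}\label{eq: log derivative}
\partial_u\log\psi_a
=\tfrac12\bigl(\zeta(u-z)+\zeta(z-a+m)+\zeta(a-u)-\zeta(m)\bigr).
\end{equation}
This is elliptic in~$z$, has simple poles at $u$ and $a-m$, and vanishes
at~$a$. Hence $(\partial_u\psi_a)(\partial_v\psi_a)\,\Omega$ has poles only
at the~$a_i$, which gives $\nb_u\cdot\nb_v=0$. The differential
$(\partial_u\psi_a)^2\Omega$ has one further pole, at $z=u$, with residue
$\frac14\vartheta(a)h(u,v)/\vartheta(u)$. Consequently,
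\begin{equation}\label{eq: third form}
\d\nb\cdot\d\nb=\frac{\vartheta(a)}4
\left(\frac{h(u,v)}{\vartheta(u)}\,\d u^2
     +\frac{h(v,u)}{\vartheta(v)}\,\d v^2\right).
\end{equation}
This metric has curvature~$1$. In other words,
$\bigl(\vartheta(u),\vartheta(v),\frac14\vartheta(a)\bigr)$
solves~\eqref{eq: gauss}.

The functions $\vartheta$ span the three-dimensional space with basis
\begin{equation}\label{eq: basis}
\sigma(z)^2\sigma(z-a)\cdot\bigl\{\,1,\ \wp(z),\ \lambda_a(z)\,\bigr\},\qquad
\lambda_a(z)=\frac{\wp'(z)+\wp'(a)}{\wp(z)-\wp(a)} .
\end{equation}
The first two basis elements give flat solutions and the third does not.
If $a$ is a period, one may take $a=0$ without changing~$\theta^h$, and then
$\lambda_0=\wp'$. This is a limit of linear combinations of $1$, $\wp$
and~$\lambda_a$. By continuity, \eqref{eq: basis} gives three independent
solutions for all values of $(g_2,g_3,a)$, including the degenerate ones.

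\subsubsection{Types IV, V and VI}\label{sssec: isothermic}
Here $h(v,u)=-h(u,v)$. With $\varphi=\frac12\log h$,
equation~\eqref{eq: gauss} becomes
\[
\lambda\varphi_{uu}+\tfrac12\lambda'\varphi_u
-\mu\varphi_{vv}-\tfrac12\mu'\varphi_v+\kappa h=0 .
\]
Substitution shows that $h\,\bigl(\d u^2/\lambda(u)-\d v^2/\lambda(v)\bigr)$
has curvature~$\kappa$ for all constants $c_0,c_1$ when
\begin{equation}\label{eq: table}
\lambda(z)=\begin{cases}
c_0+c_1\cosh2z-2\kappa\sinh2z&\text{(Type IV)},\\
c_0+c_1z^2-\kappa z&\text{(Type V)},\\
c_0+c_1z^2-4\kappa z^3&\text{(Type VI)}.
\end{cases}
\end{equation}

\subsubsection{The number of parameters}

\begin{proposition}\label{prop: converse}
An operator of Type \textup{III}, \textup{IV}, \textup{V} or~\textup{VI}
satisfies~\textup{(H)}. Each point of a dense open set has a neighborhood on
which $\dim\cX(S)=2$.
\end{proposition}

\begin{proof}
The image of a small rectangle under $(u,v)$ is a product of two arcs, so a
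nonzero meromorphic function cannot vanish on it. The solutions found above
thus give $\dim W\ge3$, and one of them is not flat.

For each model, $K_1$ and~$K_2$ tend to~$1$ along $u+v=0$. Along $u=v$ they
tend to~$-\frac23$ for Type~VI and to~$-2$ for the other types. So neither
is constant, and $\dim W\neq4$ by~\S\ref{ssec: three}.

On a dense open set, the two flat solutions have independent values
$(\lambda,\mu)$. At a point of this set, take a real solution with $\kappa=1$
in a real gauge. Adding a real flat solution makes $\lambda$ and~$\mu$
positive there. On a small neighborhood, this solution and all nearby ones
with $\kappa=1$ are positive.
\end{proof}

Now return to a coframing that satisfies~(H).

\subsection{Case (A)}\label{ssec: A}
Move $e_1$ to~$\infty$ and $e_2$ to~$0$. By Remark~\ref{rem: freedom}, one may
take $\lambda=x^{3/2}$. With $x=u^2$ and $y=v^2$,
\[
f=-\frac{27}{32u},\qquad \frac{\xi}{s^2}=\frac{u+2v}{2(u+v)^2},\qquad
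Q=i\,\frac{5u+v}{4u}.
\]
Then \eqref{eq: integrals} gives
${H_1}^2=-(u-v)^3/\bigl(16u^2(u+v)^2\bigr)$, and ${H_2}^2$ is obtained by
exchanging $u$ and~$v$. This is Type~VI.

\subsection{Case (B)}\label{ssec: B}
Move the point of weight~$-\frac14$ to~$\infty$. After a translation, the
remaining points define a cubic curve
\begin{equation}\label{eq: cubic}
\rho^2=4\prod(x-e_j)^{4\gamma_j}=4x^3-g_2x-g_3 .
\end{equation}
It is smooth, nodal or cuspidal, according to the three lists of weights.
Let $C$ be its normalization, and write $x=\wp(u)$, $y=\wp(v)$. On the base
branch,
\begin{equation}\label{eq: P cubic}
P=\frac i4\Bigl(\,\sum_e\sqrt{\frac{x-e}{y-e}}-1\Bigr),\qquad
Q=\frac i4\Bigl(\,\sum_e\sqrt{\frac{y-e}{x-e}}-1\Bigr),
\end{equation}
where $e$ runs over the roots of the cubic, with multiplicity.

The function $\lambda$ is rational on~$C$. It determines $\mu$, $f$ and~$g$,
by~\eqref{eq: fg}, and hence determines~$\theta$, by~\eqref{eq: integrals}.
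Call a rational function on~$C$ \emph{admissible} if the data so obtained
from it satisfy~\eqref{eq: constraint}.

\subsubsection{The admissible functions given by the models}
Take a Type~III model with $g_2,g_3,a$ real and nonzero discriminant. It is a
real coframing for real $u,v$, and it satisfies~(H). So
Section~\ref{sec: analysis} applies to it. By~\eqref{eq: basis}, its normal
form has $x=\wp(u)$ and $\lambda=\lambda_a$. Since $\bbC(x,\lambda_a)$ has
genus one, the weights are $(\frac14,\frac14,\frac14,-\frac14)$, and they are
carried by the four branch points of~$\wp$.

Take $v=u$ as the base branch, and let $\gamma_\infty$ be the weight
at~$\infty$. The functions $\sqrt{\wp(v)-e}$ are odd, so on the branch $v=-u$
one has $\gamma(\epsilon)=2\gamma_\infty-\frac12$. If this were zero, $p$
and~$q$ would be regular there, and so would~$H_1$, by
Lemma~\ref{lem: regular}(i). But $h$ has a pole along $u+v=0$. Hence
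$\gamma_\infty=-\frac14$, and \eqref{eq: P cubic} holds for the model.

Thus $\lambda_a$ is admissible and yields the Type~III coframing. These
assertions are analytic identities in $(g_2,g_3,a)$. They therefore hold for
every cubic~\eqref{eq: cubic} and every smooth point
$\bigl(\wp(a),\wp'(a)\bigr)$ on it, including $a=0$. (The function ${H_1}^2$
never degenerates to zero, since it has a pole along $u+v=0$ whenever
$\lambda$ is not even in~$u$.)

If the cubic is singular, with multiple root~$e$, let $a\to\infty$. Then
$\lambda_a$ tends to $\lambda_*=\rho/(x-e)$, which is therefore admissible.
For Type~III,
\[
\theta^h_2=\tfrac12\bigl(\zeta(u-v)+\zeta(m)+\zeta(v-a)-\zeta(u+m-a)\bigr)\,\d v .
\]
Taking the limit with $\zeta(z)=\coth z-z/3$ or with $\zeta(z)=1/z$ shows that
$\lambda_*$ yields Type~IV in the nodal case and Type~V in the cuspidal case.

\subsubsection{The poles of $\lambda$}
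At points over $x=\infty$, a \emph{pole} of~$\lambda$ will mean a pole
of~$\lambda/x$. This notion is invariant under the changes in
Remark~\ref{rem: freedom}.

\begin{lemma}\label{lem: poles}
In case~\textup{(B)}, $\lambda$ has at most one pole on~$C$. Such a pole is
simple and lies over a smooth point of the cubic.
\end{lemma}

\begin{proof}
Use a M\"obius transformation to make $x$ finite at all the poles and all
the~$e_j$. Consider a pole with $x=x_0$. Put $t=x-x_0$ if $x_0$ is not one of
the~$e_j$, and $t=\sqrt{x-x_0}$ if it is. Let $\Gamma(y)=P(x_0,y)/i$, which is
not identically zero because $n\ge2$. For general~$y$, both $p$ and
$q\,\d x/\d t$ are holomorphic at $t=0$, and $p\neq0$ there. Set
\[
J=(\log p)_{ty}-pq\,\frac{\d x}{\d t},\qquad\qquad J_0(y)=J\big|_{t=0}.
\]

First, $J_0$ is not identically zero. If $x_0$ is not one of the~$e_j$, then,
on a branch with $\gamma(\epsilon)\ne0$,
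\begin{equation}\label{eq: J general}
J_0=\bigl(\gamma(\epsilon)^2-1\bigr)/s^2+O(1/s)\qquad\text{as }y\to x_0,
\end{equation}
and one can take $\gamma(\epsilon)=\frac12$. If $x_0=e_j$, then
\eqref{eq: form} gives
\begin{equation}\label{eq: J special}
J_0=\gamma_j\left(\Bigl(\frac1{\Gamma\sqrt{y-e_j}}\Bigr)_y
+\frac{2\Gamma}{(y-e_j)^{3/2}}\right).
\end{equation}
This can vanish identically only if $\Gamma\to\pm\frac12$ as $y\to e_j$ on
every branch. But the limit is $\sum_{l\ne j}\epsilon_l\gamma_l$. It can be
made equal to $1-|\gamma_j|$, and it can be made~$0$ if $\gamma_j=\frac12$.

Now put $T={H_2}^2/p^2=\ell-\lambda$, with $\ell$ as in~\eqref{eq: ell}.
Equation~\eqref{eq: laplace} becomes
\[
2\,T\,T_{ty}-T_tT_y+2(\log p)_t\,T\,T_y+4J\,T^2=0 .
\]
Here $T_y=\ell_y$ is holomorphic in~$t$. If $\lambda$ has a pole of order~$d$
in~$t$, then the last term has a pole of order~$2d$ and the others have
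poles of order at most $d+1$. So $d=1$. If $\lambda\sim\beta/t$, then the
leading terms give
\begin{equation}\label{eq: residue}
\ell_y=4\beta J_0,\qquad\text{where}\quad
\ell=\mu+s\mu'+\frac{s^2\mu''}{8\Gamma^2}\quad\text{and}\quad s=x_0-y .
\end{equation}
This identity can be continued in~$y$ to any point of~$C$.

Suppose there is another pole, with $x=x_1\neq x_0$. If $x_1$ is not one of
the~$e_j$, let $l\geq0$ be the order of vanishing of~$\Gamma$ there. Then
$\ell_y$ has a pole of order $2l+4$, whereas $J_0$ has a pole of order at
most $l+1$. If $x_1=e_j$ and $\mu\sim\beta'(y-e_j)^{-1/2}$, then
$\Gamma^2\sim{\gamma_j}^2s/(y-e_j)$, and so
\[
\ell\sim\beta's\Bigl(\frac3{32{\gamma_j}^2}-\frac12\Bigr)(y-e_j)^{-3/2}.
\]
The coefficient is not zero, whereas $J_0=O\bigl((y-e_j)^{-1/2}\bigr)$. Both
cases contradict~\eqref{eq: residue}.

Suppose next that $x_0$ is not one of the~$e_j$ and that both points over it
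are poles. On a branch with $\gamma(\epsilon)=\pm1$, which is not coincident,
$\mu\sim\beta'/(y-x_0)$ gives $\ell\sim-\frac94\beta'/s$. Thus $\ell_y$ has a
double pole, contrary to \eqref{eq: J general} and~\eqref{eq: residue}.

If $x_0=e_j$ and $4\gamma_j$ is odd, there is only one point of~$C$
over~$x_0$, and $t$ is a local coordinate there. If $\gamma_j=\frac12$ (the
node), then $\lambda$ is even in~$t$, which contradicts $d=1$.

Finally, suppose that $\gamma_j=\frac34$ (the cusp). Return to the
coordinates of~\eqref{eq: cubic}, in which $x_0=0$ and $\Gamma=-\frac14$. As
there is no other pole, one may take $\lambda=x^{-1/2}+c\,x^{1/2}$, so that
$\beta=1$. Then $\ell=\mu-y\mu'+2y^2\mu''=3y^{-1/2}$, while
\eqref{eq: J special} gives $J_0=\frac98y^{-3/2}$. This too
contradicts~\eqref{eq: residue}.
\end{proof}

\subsubsection{Determination of $\lambda$}
The function $\lambda$ is not linear in~$x$. Apply Lemma~\ref{lem: poles} and
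the Riemann--Roch theorem, working modulo linear functions and constant
factors. If the cubic is smooth, then $\lambda=\lambda_a$ for some~$a$. If it
is singular, then either $\lambda=\lambda_*$ or
$\lambda=\lambda_a+c\lambda_*$ for some smooth point~$a$ and constant~$c$.

In the last case, $c=0$. To see this, note that the expressions for
${H_1}^2$, ${H_2}^2$ and $H_1H_2$ in \eqref{eq: product}
and~\eqref{eq: integrals} are linear in~$\lambda$, by~\eqref{eq: fg}. Let
$H_i$ and~$H_i^*$ belong to $\lambda_a$ and~$\lambda_*$, respectively. Then
\eqref{eq: constraint} for $\lambda_a+c\lambda_*$ says that
\[
0=({H_1}^2+c{H_1^*}^2)({H_2}^2+c{H_2^*}^2)-(H_1H_2+cH_1^*H_2^*)^2
 =c\,(H_1H_2^*-H_2H_1^*)^2 .
\]
The ratio $H_1^*/H_2^*$ is a function of~$u$ times a function of~$v$. The
ratio $H_1/H_2$ is not, since it vanishes along $3u+v=2a$. Hence $c=0$.

In case~(B), therefore, the base branch is of Type III, IV or~V.

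\subsection{The classification}

\begin{theorem}\label{thm: main}
Let $S$ be a smooth, invertible, nondegenerate operator on~$D$. If
$\dim\cX(S)\ge2$, then each point of a dense open subset of~$D$ has a
neighborhood on which $S$ is of one of the Types \textup{I--VI}.

Conversely, if $S$ is of Type \textup{III}, \textup{IV}, \textup{V}
or~\textup{VI}, then $\dim\cX(S)\le2$, and equality holds on some
neighborhood of each point of a dense open set. The third fundamental forms
of the realizations are the pullbacks of those metrics~\eqref{eq: metric}
with $\kappa=1$, given by \eqref{eq: basis} or~\eqref{eq: table}, that are
real and positive definite on the domain.
\end{theorem}

\begin{proof}
Let $O\subset D$ be open and nonempty. On each small connected open subset,
$\dim W\geq3$ and some solution is not flat. If $\dim W=4$ on one of these
subsets, then $S$ is locally of Type I or~II there.

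Otherwise (H) holds on~$O$. By Propositions \ref{prop: form}
and~\ref{prop: weights}, on some open subset of~$O$ the coframing is the
pullback, by $(x,y)$, of an analytic continuation of a base branch of the
kind (A) or~(B). By \S\ref{ssec: A} and~\S\ref{ssec: B}, that branch is one of
the four models. The models are meromorphic on all of~$\bbC^2$, so continuing
$u$ and~$v$ along the same path shows that $S$ is of Type III, IV, V or~VI on
an open subset of~$O$. Since $O$ was arbitrary, the first assertion follows.

The rest is Proposition~\ref{prop: converse}, together with the fact that the
solutions listed there span~$W$.
\end{proof}

\begin{remark}[Invariants]
The coframing determines $W$ and its subspace of flat solutions. Hence it
determines the curve~$\Lambda_1$ and the marked point, up to projective
equivalence, and also the weights. For Types IV and~V the curve is a conic,
and the weights are $(\frac12,\frac14,-\frac14)$ and $(\frac34,-\frac14)$,
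respectively. For Types III and~VI it is a cubic, with $\gamma=\frac12$ and
$\gamma=\frac32$, respectively. So the four types are distinct.

In Type~III, rescaling $u$ and~$v$ removes one of the constants
$(g_2,g_3,a)$. The other two are essential, because a smooth plane cubic with
a marked point on it has two moduli.
\end{remark}

\begin{remark}[Generality]
Once $\theta$ is given, \eqref{eq: theta} is a linear hyperbolic system for
$U$ and~$V$, whose local solutions depend on two functions of one variable
(see~\cite[\S3.1]{Br}). Thus the operators with exactly a two-parameter
family of realizations depend on two functions of one variable and at most
two constants. Every type occurs, since each model is real for real values
of $u$, $v$ and the constants.
\end{remark}

\subsection{Examples}

\begin{example}[Real elliptic nets]\label{ex: nets}
Let $g_2,g_3$ be real, with nonzero discriminant, and let $\omega$ be the
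least positive period. Choose real numbers with
\[
a<a_1<u<a_2<v<a_3<a+\omega,\qquad\qquad a_1+a_2+a_3=a .
\]
(The equation can always be arranged by a common translation.) On
$(-\omega,\omega)$, the function $\sigma$ has the sign of its argument. Hence
$r_i\,\sigma(a_i-u)\,\sigma(a_i-v)>0$ for each~$i$, and $\sigma(a-u)\sigma(a-v)>0$.
So \eqref{eq: gauss map} is a real orthogonal net on the unit sphere,
defined wherever $\sigma(m)\neq0$. Varying the $a_i$ while keeping their sum
fixed gives a two-parameter family of nets with the same coframing.

For any solution $(U,V)$ of~\eqref{eq: theta}, the realizations with these
Gau{\ss} maps are obtained by one quadrature, from
$\d\xb=U\,\nb_u\,\d u+V\,\nb_v\,\d v$. The unit normal is~$-\nb$.
\end{example}

\begin{example}[Surfaces in closed form]\label{ex: surfaces}
The quadrature can sometimes be avoided. Apply to~\eqref{eq: log derivative}
the classical identity~\cite[Ch.~XX]{WW}
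\[
\zeta(z_1)+\zeta(z_2)+\zeta(z_3)-\zeta(z_1{+}z_2{+}z_3)
=\frac{\sigma(z_1{+}z_2)\,\sigma(z_2{+}z_3)\,\sigma(z_3{+}z_1)}
      {\sigma(z_1)\,\sigma(z_2)\,\sigma(z_3)\,\sigma(z_1{+}z_2{+}z_3)} .
\]
It shows that $\partial_u\psi_a(z)$ is the product of $\sigma(z-a)E_a(u,v)$
and a factor independent of~$a$, where
\[
E_a(u,v)=\frac{\sigma\bigl(\frac{3u+v}2-a\bigr)}
              {\sigma(u-a)^{3/2}\,\sigma(v-a)^{1/2}} .
\]
In the setting of Example~\ref{ex: nets}, fix $b$ with $a<b<a_1$, and define
$\xb=(x_1,x_2,x_3)$ by
\[
x_i=\sqrt{r_i}\;\frac{\sigma(a_i-a)}{\sigma(a_i-b)}\;\psi_b(a_i).
\]
This map is real, and it satisfies $\xb_u=U\nb_u$ and $\xb_v=V\nb_v$, with
\[
U=\frac{E_b(u,v)}{E_a(u,v)},\qquad\qquad V=\frac{E_b(v,u)}{E_a(v,u)} .
\]
These radii of curvature do not involve $a_1$, $a_2$ or~$a_3$. Near a general
point, the maps $\xb$ therefore form a two-parameter family of immersions
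with one and the same shape operator. They are mutually noncongruent,
by~\eqref{eq: third form}. By Theorem~\ref{thm: main}, the family cannot be
enlarged by a third parameter.
\end{example}

\end{document}
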